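\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,framed}
\usepackage{hyperref}
\setlist{noitemsep}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\bld}[1]{{\boldmath\textbf{#1}}}
\newcommand{\sstart}{s_{\textup{start}}}
\newcommand{\shift}[1]{\textup{\texttt{shift}}\langle#1\rangle}
\newcommand{\call}[1]{\textup{\texttt{call}}\langle#1\rangle}
\newcommand{\reduce}[1]{\textup{\texttt{reduce}}\langle#1\rangle}
\newcommand{\cell}[1]{\langle#1\rangle}

\title{Parsing along right spines:\\
a short proof of the relational parsing bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

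\begin{document}
\maketitle

\begin{abstract}
Herman's relational parser handles all context-free grammars
with immutable, acyclic data structures.
Its time bounds are cubic in general, quadratic for unambiguous grammars,
and linear for LR-regular grammars.
We give a short, self-contained proof that one algorithm meets all these guarantees.
Our recognizer makes three assignments per input symbol and is described by one invariant.
It keeps no transition histories:
a backward pass finds the positions at which parse trees branch,
and these suffice to write down a forest of all accepting runs.
\end{abstract}

\section{Introduction}

A generalized parser must accept any context-free grammar,
but should be fast when the grammar happens to be well behaved.
Earley's algorithm~\cite{earley} is cubic, and quadratic on unambiguous grammars.
Leo~\cite{leo} made it linear on LR-regular grammars as well.
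Herman~\cite{herman,herman-pldi} obtained the same bounds with a parser
which never modifies anything it has built and needs no cycles in its stack graph.
We prove his result in the following form.

\begin{theorem}\label{thm:main}
  There is one algorithm, using only immutable data structures,
  which does the following for every recursive transition network
  and every input $\alpha$ of length $n$.
  \begin{enumerate}[label=\textup{(\roman*)}]
    \item It reads $\alpha$ from left to right without lookahead.
      For each symbol it adds one node to an acyclic structure
      and decides whether the prefix read so far is accepted.
    \item It then outputs a shared forest: a grammar generating precisely
      the accepting transition sequences for $\alpha$, each in one way.
    \item If the network is finitely ambiguous, the forest is acyclic,
      and the algorithm computes the total value of these sequences in any given semiring.
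  \end{enumerate}
  The running time is $O(n^3)$ for every network,
  $O(n^2)$ for unambiguous networks, and $O(n)$ for LR-regular networks.
\end{theorem}

Time is measured on a RAM, with unit-cost semiring operations
and with constants depending on the network.
Immutability means that no value changes after it has been built.
A single union, sort, or graph search may use temporary marks.

The proof in~\cite{herman} carries transition histories through every step,
and handles nullable states along the way.
This calls for null closures, guided configurations, two kinds of derivatives,
a regularity proof for atomic closures, and equations for flattening their labels.
The linear bound then rests on a lemma of Leo.
We need none of these, because we let the algorithm work on the \bld{skeletons} of parse trees,
which retain only the nodes where the input is divided into two nonempty parts.

Section~\ref{sec:recognition} shows how to recognize skeletons.
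Section~\ref{sec:parsing} finds their branching positions
and recovers the runs of the original network from them.
Section~\ref{sec:representations} fixes the data structures,
and Section~\ref{sec:semiring} treats semirings.
The three time bounds are proved in Section~\ref{sec:complexity},
the linear one directly from the definition of LR-regularity.
Section~\ref{sec:related} traces the ingredients to their sources.

\section{Recognition}
\label{sec:recognition}

\begin{definition}
  A \bld{recursive transition network}~\cite{woods} over an alphabet $A$
  has a finite set $S$ of states, a start state $\sstart$,
  and a finite set $D$ of transitions, which we read as productions:
  \[
    \shift{s,a,t}:\ s\to a\,t,\qquad
    \call{s,u,t}:\ s\to u\,t,\qquad
    \reduce{s,p}:\ s\to\epsilon .
  \]
  Here $s,u,t\in S$, $a\in A$, and $p$ is a label.
  An accepting transition sequence, or \bld{run}, for $\alpha$
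  is a leftmost derivation of $\alpha$ from $\sstart$,
  that is, the preorder list of the productions in a parse tree.
  The network is \bld{unambiguous} (\bld{finitely ambiguous})
  if each word has at most one run (finitely many runs).
\end{definition}

Every context-free grammar has a \bld{usual network},
whose states are its nonterminals and dotted productions.
Shifts and calls advance the dot, and a reduce is taken when the dot is at the end.
A nonterminal has the transitions of its productions with the dot at the start.
Runs of this network correspond bijectively to parse trees of the grammar.

We write $X\rightsquigarrow\omega$ if $X$ derives $\omega$ in the network in zero or more steps,
and call $X$ \bld{nullable} if $X\rightsquigarrow\epsilon$.
The empty input is accepted iff $\sstart$ is nullable.
We discard the states occurring in no run,
and ignore the trivial networks that accept no nonempty word.
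For the input $\alpha=a_1\cdots a_n$, let $\alpha[i,j]=a_{i+1}\cdots a_j$.

\begin{definition}
  The \bld{skeleton} of a parse tree with nonempty yield is obtained
  by deleting all subtrees with empty yield,
  and then merging every only child into its parent, which keeps its own label.
  A \bld{skeleton of $\alpha$} is the skeleton of a parse tree of $\alpha$ from $\sstart$.

  Let $Q$ be the set of symbols in $S\cup A$ that derive some nonempty word.
  The \bld{skeleton grammar} $H$ has the following rules, for $X,W,Z\in Q$ and $a\in A$:
  \begin{align*}
    X&\to a  &&\text{if } X\rightsquigarrow a,\\
    X&\to WZ &&\text{if } X\rightsquigarrow s \text{ for some transition } s\to WZ.
  \end{align*}
  An \bld{$H$-tree} is a binary tree labeled by $Q$ whose inner nodes follow the binary rules.
  Each leaf $X$ either \bld{reads} a terminal $a$ with $X\to a$, or is \bld{open}.
  The \bld{frontier} lists the terminals read and the labels of open leaves, from left to right,
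  a label always being regarded as different from a terminal read.
  We write $X\Rightarrow\omega$ if some $H$-tree has root $X$ and frontier $\omega$.
\end{definition}

Thus $H$ is a Chomsky normal form of the network, and can be computed in advance.

\begin{lemma}\label{lem:skeleton}
  The $H$-trees without open leaves are exactly the skeletons of parse trees
  (with any root symbol).
  In particular, an open leaf can always be expanded to a subtree without open leaves,
  and $H$ is unambiguous if the network is.
\end{lemma}
\begin{proof}
  Each node of a skeleton arises from a path whose side branches have empty yield.
  The path ends at a terminal, or at a node with two children of nonempty yield,
  so it witnesses a rule of $H$.
  Conversely, replacing each rule of an $H$-tree by a witnessing derivation
  gives a parse tree with that skeleton.
  Different skeletons come from different parse trees.
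\end{proof}

\begin{definition}
  A \bld{spine} of an $H$-tree is a maximal downward path along right children.
  It begins at the root or at a left child, and such a node is called an \bld{anchor}.
  A symbol $Y$ is \bld{predicted at $i$} if some $H$-tree with root $\sstart$
  has a frontier $\alpha[0,i]\,Y\gamma$ in which the displayed open leaf $Y$ is an anchor.
  The \bld{left corners} of a symbol are those reached from it by one or more steps
  from $X$ to $W$, where $X\to WZ$ is a rule.
\end{definition}

The recognizer remembers where each unfinished spine began, and skips the rest of the spine.
It works with \bld{entries} $(i,Y)$, each standing for an anchor $Y$ beginning at position $i$.
For each position $j$ it computes sets of entries $C_j$ and $V_j(Z)$, for $Z\in Q$,
and a set of symbols $P_j$. We abbreviate
\[
  E_j(Z)=
  \begin{cases}
    V_j(Z)\cup\{(j,Z)\} & \text{if } Z\in P_j,\\
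    V_j(Z) & \text{otherwise.}
  \end{cases}
\]

\begin{framed}
\begin{algorithm}[Recognition]\label{alg:recognize}
  Let $C_0$ and all $V_0(Z)$ be empty,
  and let $P_0$ consist of $\sstart$ and its left corners.
  For $j=1,\ldots,n$ perform \bld{phase $j$}:
  \begin{enumerate}[itemsep=.6ex]
    \item $C_j := \bigcup\,\{E_{j-1}(X) :\ X\to a_j\}$;
    \item $V_j(Z) := \bigcup\,\{E_k(X) :\ (k,W)\in C_j,\ X\to WZ\}$, for each $Z\in Q$;
    \item $P_j := \{Y :\ Y \text{ is a left corner of some } Z \text{ with } V_j(Z)\neq\varnothing\}$.
  \end{enumerate}
\end{algorithm}
\end{framed}

Every entry $(k,W)$ of $C_j$ or $V_j(Z)$ has $k<j$.
So each line uses only sets that are already finished.

\begin{proposition}\label{prop:invariant}
  For all $0\le i\le j\le n$ and $Y,Z\in Q$:
  \begin{enumerate}[label=\textup{(\alph*)}]
    \item $(i,Y)\in C_j$ iff $Y$ is predicted at $i$ and $Y\Rightarrow\alpha[i,j]$;
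    \item $(i,Y)\in E_j(Z)$ iff $Y$ is predicted at $i$ and $Y\Rightarrow\alpha[i,j]\,Z$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Since $Y\Rightarrow Z$ holds only for $Y=Z$,
  the case $i=j$ of (b) says that $P_j$ is the set of symbols predicted at $j$.
  In the case $i=j$ of (a), both sides are false.
  We use induction on $j$.
  The symbols predicted at $0$ are the possible labels of a leftmost leaf, and these form $P_0$.
  Now let $j>0$.

  \emph{Part (a) for $i<j$.}
  Opening the last leaf shows that $Y\Rightarrow\alpha[i,j]$
  iff $Y\Rightarrow\alpha[i,j-1]\,X$ for some rule $X\to a_j$.
  Apply (b) at $j-1$ and line~1.

  \emph{Part (b) for $i<j$.}
  In a tree for $Y\Rightarrow\alpha[i,j]\,Z$, the last leaf is a right child.
  Cutting at its parent shows that such a tree exists iff
  \begin{equation}\label{eq:cut}
    Y\Rightarrow\alpha[i,k]\,X,\qquad X\to WZ,\qquad W\Rightarrow\alpha[k,j]
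  \end{equation}
  for some $X$, $W$ and $i\le k<j$.
  If $Y$ is predicted at $i$, the first two conditions make $W$ predicted at $k$.
  Hence the right side of (b) holds iff $(i,Y)\in E_k(X)$ and $(k,W)\in C_j$
  for some $k$ and some rule $X\to WZ$. This is line~2.

  \emph{Part (b) for $i=j$.}
  If $V_j(Z)\neq\varnothing$, the previous case gives $\sstart\Rightarrow\alpha[0,j]\,Z\gamma$,
  so all left corners of $Z$ are predicted at $j$.
  Conversely, take a tree in which $Y$ is predicted at $j$.
  As $j>0$, the leaf $Y$ is a left child and has an ancestor which is a right child.
  Let $Z$ be the nearest such ancestor, so that $Y$ is a left corner of $Z$,
  and let $Y'$ be the anchor of the spine through $Z$.
  Cutting the tree at $Y'$ and at $Z$ shows that $Y'$ is predicted at some $i'<j$
  and that $Y'\Rightarrow\alpha[i',j]\,Z$.
  Thus $V_j(Z)\neq\varnothing$ and $Y\in P_j$.
\end{proof}

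By (a) and Lemma~\ref{lem:skeleton},
a nonempty prefix $\alpha[0,j]$ is accepted iff $(0,\sstart)\in C_j$.

\section{Parsing}
\label{sec:parsing}

If $\alpha$ is rejected, we output the empty forest. Suppose that it is accepted.

\begin{definition}
  A node \bld{spans} $(k,m)$ if its yield occupies the factor $\alpha[k,m]$ of the input.
  A \bld{split} of a skeleton is a triple $(k,j,m)$
  such that the children of some node span $(k,j)$ and $(j,m)$.
  A triple $(k,X,m)$ \bld{occurs} if some skeleton of $\alpha$ has a node $X$ spanning $(k,m)$.
\end{definition}

We find the splits by retracing line~2 of Algorithm~\ref{alg:recognize}.
Consider the graph whose vertices, called \bld{cells}, are the pairs $\cell{j,Z}$
with $0\le j\le n$ and $Z\in Q$.
For each $(k,W)\in C_j$ and each rule $X\to WZ$, it has an arc
\[
  \cell{j,Z}\xrightarrow{\ W\ }\cell{k,X}.
\]
Following an arc amounts to climbing one step up a spine.
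The sets $E_k(X)$ tell us beforehand whether the climb can reach an anchor that we need.

\begin{framed}
\begin{algorithm}[Listing the splits]\label{alg:splits}
  Start with $T=\varnothing$ and the single \bld{goal} $(0,\sstart,n)$.
  For $m=n,\ldots,1$ perform \bld{round $m$}:
  \begin{enumerate}[itemsep=.6ex]
    \item Call a cell $\cell{k,X}$ \bld{live} if $(i,Y)\in E_k(X)$ for some goal $(i,Y,m)$.
    \item Search the graph from the live cells $\cell{m-1,X}$ with $X\to a_m$,
      visiting live cells only.
    \item For each arc $\cell{j,Z}\xrightarrow{W}\cell{k,X}$ from a visited cell to a live one,
      add $(k,j,m)$ to $T$ and make $(k,W,j)$ a goal.
  \end{enumerate}
\end{algorithm}
\end{framed}

The goals made in round $m$ have $j<m$, so they belong to later rounds.

\begin{proposition}\label{prop:splits}
  The final $T$ is the set of all splits of skeletons of $\alpha$.
  Moreover, if $\cell{k,X}$ is visited in round $m$, then $(k,X,m)$ occurs.
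\end{proposition}
\begin{proof}
  We use Proposition~\ref{prop:invariant} throughout.
  The initial goal occurs. Assume that all goals made before round $m$ occur.
  Each cell $\cell{k,X}$ visited in that round satisfies $X\Rightarrow\alpha[k,m]$:
  this holds for the starting cells, and passes along an arc because $W\Rightarrow\alpha[k,j]$.
  As the cell is live, some goal $(i,Y,m)$ has $Y\Rightarrow\alpha[i,k]\,X$.
  Take a skeleton in which this goal occurs, replace the subtree at $Y$ by the latter tree,
  and put any tree for $X\Rightarrow\alpha[k,m]$ at the open leaf.
  The result is a skeleton of $\alpha$, so $(k,X,m)$ occurs.
  For an arc as in line~3, we may choose a tree that begins with $X\to WZ$ and splits at $j$.
  So the recorded split belongs to a skeleton, and the new goal occurs.

  Conversely, fix a skeleton of $\alpha$.
  We show by downward induction on $m$ that for each of its inner nodes ending at $m$,
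  round $m$ records the split and makes the left child a goal.
  The nodes ending at $m$ form one spine.
  Its anchor $(i,Y,m)$ is a goal, being the root or the left child of a node that ends later.
  Every node $(k,X,m)$ on the spine has $(i,Y)\in E_k(X)$, so its cell is live.
  The left child $(k,W,j)$ of such a node has $(k,W)\in C_j$, which supplies the arc into its cell.
  The search therefore climbs the whole spine from its leaf.
\end{proof}

We can now return to the network itself.

\begin{definition}
  The \bld{forest} $F$ is a grammar over the alphabet $D$, with start variable $[\sstart,0,n]$.
  It has a variable $[X,k,m]$, for $X\in S\cup A$ and $0\le k\le m\le n$, whenever
  \begin{itemize}
    \item $m=k$ and $X$ is nullable, or
    \item $m=k+1$, or
    \item $(k,j,m)\in T$ for some $j$.
  \end{itemize}
  Its productions are all those of the following forms whose variables exist:
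  \begin{align*}
    [s,k,m]&\to d\ [X,k,j]\ [t,j,m]
      &&\text{if $d$ is $s\to Xt$, and $j\in\{k,m\}$ or $(k,j,m)\in T$},\\
    [s,k,k]&\to d &&\text{if $d$ is $s\to\epsilon$},\\
    [a_m,m-1,m]&\to\epsilon .
  \end{align*}
\end{definition}

\begin{proposition}\label{prop:forest}
  The forest has size $O(1+n+|T|)$.
  It generates precisely the runs for $\alpha$, each by exactly one derivation tree.
\end{proposition}
\begin{proof}
  There are $O(1)$ variables and productions for each position and each split.

  By induction, a derivation tree from $[X,k,m]$ is a parse tree of $\alpha[k,m]$ from $X$,
  annotated with spans, and it generates the preorder list of its transitions.
  A parse tree has only one such annotation.
  It remains to check that every annotated parse tree of $\alpha$ is allowed by $F$.
  A node with empty yield is nullable.
  A node with two children of nonempty yield gives a split of the skeleton, which is in $T$.
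  Every node whose yield has length at least two shares its span with a node of the latter kind.
  So all the required variables and productions exist.
\end{proof}

\section{Representations}
\label{sec:representations}

Phase $j$ creates one record, \bld{layer $j$}.
It holds $j$, $a_j$, $C_j$, the sets $V_j(Z)$, the bit vector $P_j$, and a pointer to layer $j-1$.
An entry $(i,Y)$ is a symbol together with a pointer to layer $i$.
The sets $E_j(Z)$ and the arcs between cells are read off these records when needed.
All pointers lead to earlier layers, and no layer is changed after its phase.
This completes part~(i) of Theorem~\ref{thm:main}.

Sets of entries are lists without repetitions.
A union builds a new list, using temporary marks to skip duplicates.
It takes time linear in the number and total length of its operands.

Goals $(i,Y,m)$ are kept in a list, in strictly decreasing lexicographic order of $(m,i,Y)$.
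A round takes its goals from the front,
and afterwards prepends the list of new goals, in order of discovery.
Only if this breaks the order is the list replaced by a radix-sorted copy without duplicates.
The test inspects just the new goals and the first old one.

Splits are also collected in a list.
At the end, radix sorting removes repeated splits, numbers the variables of $F$,
and groups its productions, in time linear in $n$ plus the length of that list.
Thus no stored value is ever modified, and part~(ii) follows from Proposition~\ref{prop:forest}.

\section{Arbitrary semirings}
\label{sec:semiring}

Give each transition a value in a semiring, which need not be commutative or idempotent.
The value of a run is the product of the values of its transitions, in order.

\begin{proposition}
  If the network is finitely ambiguous, then $F$ is acyclic,
  and the sum of the values of all runs for $\alpha$ can be computed in time $O(|F|)$.
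\end{proposition}
\begin{proof}
  All variables on a cycle have the same span.
  In each production along the cycle, the other variable on the right therefore has an empty span,
  and so a nullable symbol.
  Hence some state derives itself in one or more steps.
  This state occurs in a run, and repeating the derivation gives infinitely many runs for one word.

  So $F$ is acyclic. Evaluate it bottom-up, reading productions as products and alternatives as sums.
  By distributivity the result is the sum over all derivation trees,
  and by Proposition~\ref{prop:forest} this counts every run once.
\end{proof}

This is part~(iii).
When an input has infinitely many runs, any grammar generating them must have a cycle.
The layers remain acyclic even then.

\section{Complexity}
\label{sec:complexity}

Building and evaluating $F$ takes time linear in $n$ plus the number of splits listed.
So it suffices to bound the times of Algorithms~\ref{alg:recognize} and~\ref{alg:splits}.
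Let the \bld{width} $w$ be the largest size of any $C_j$ or $E_j(Z)$.
Clearly $1\le w\le |Q|(n+1)$.

\begin{proposition}
  For every network, the running time is $O(n^3)$.
\end{proposition}
\begin{proof}
  A phase forms $O(1)$ unions, each of $O(n)$ lists of length $O(n)$.
  A round marks the entries of its goals,
  and tests a cell for liveness when first meeting it, by scanning its list.
  There are $O(n)$ cells, each with $O(n)$ entries and $O(n)$ outgoing arcs,
  and at most $O(n^2)$ goals to sort.
  So every phase and every round takes time $O(n^2)$.
\end{proof}

\begin{proposition}\label{prop:unambiguous}
  For an unambiguous network, the running time is $O(nw)$, and hence $O(n^2)$.
\end{proposition}
\begin{proof}
  The union defining $V_j(Z)$ is disjoint.
  Otherwise, some entry $(i,Y)$ would satisfy~\eqref{eq:cut} for two different triples $(k,X,W)$.
  This gives two trees for $Y\Rightarrow\alpha[i,j]\,Z$, differing at the parent of the last leaf.
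  Graft each into the same tree predicting $Y$ at $i$, and expand the open leaves in the same way.
  We get two skeletons of one word, contrary to Lemma~\ref{lem:skeleton}.
  The $O(w)$ operands of this union thus have total length at most $w$,
  and a phase takes time $O(w)$.

  By Proposition~\ref{prop:splits}, the visits in Algorithm~\ref{alg:splits}
  correspond to distinct nodes of the unique skeleton of $\alpha$, so there are fewer than $2n$.
  A visit to $\cell{j,Z}$ scans only $C_j$ and the operands of the union defining $V_j(Z)$,
  which takes time $O(w)$. So does finding the starting cells of a round.
  Finally, the goals never need sorting.
  A round climbs one spine and meets its left children from right to left,
  while the goals still waiting are left children of higher nodes and lie further to the left.
\end{proof}

It remains to bound the width in the LR-regular case.
We recall the definition of \v{C}ulik and Cohen~\cite{lrr}.

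\begin{definition}
  A grammar is \bld{LR-regular} if its start symbol does not derive itself in one or more steps,
  and $A^*$ has a partition into finitely many regular blocks with the following property.
  Let two nonempty rightmost derivations from the start symbol end in $\beta\gamma y$ and $\beta\gamma y'$,
  where $y,y'\in A^*$ lie in the same block.
  If the last step of one produces the displayed $\gamma$,
  then so does the last step of the other, by the same production.

  A network \bld{follows} a grammar if its runs correspond bijectively to the parse trees of the grammar,
  preserving yields, so that at every use of a transition $s\to Xt$,
  the symbol $X$ spans a node of the tree and $t$ spans the right siblings of that node.
  A network is \bld{LR-regular} if it follows an LR-regular grammar.
\end{definition}

Every network follows itself, and the usual network of a grammar follows that grammar.
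So the definition covers both natural meanings of an LR-regular network.
Taking $y=y'$ shows that a rightmost derivation can be undone in only one way.
Hence LR-regular networks are unambiguous.

\begin{lemma}\label{lem:lr}
  For an LR-regular network there is a constant $c$ with the following property.
  For every word $x$, at most $c$ values of $i$ appear in splits $(i,|x|,m)$
  of skeletons of words beginning with $x$.
\end{lemma}
\begin{proof}
  Write $y\approx y'$ if $zy$ and $zy'$ lie in the same block for every $z\in A^*$.
  The blocks $B$ have finitely many left quotients $\{v: zv\in B\}$,
  and the class of $y$ is determined by which of them contain $y$.
  So $\approx$ has a finite number $c$ of classes.

  Take skeletons of $xy$ and $xy'$ with splits $(i,|x|,m)$ and $(i',|x|,m')$, where $y\approx y'$.
  It suffices to show that $i=i'$.
  Both $y$ and $y'$ are nonempty.
  In the LR-regular grammar, the parse trees of $xy$ and $xy'$ have nodes $\nu$ and $\nu'$
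  which span $(i,|x|)$ and $(i',|x|)$, and whose parents extend beyond $x$.

  Undo the two rightmost derivations side by side.
  Suppose that identical steps have led to $\beta y$ and $\beta y'$, where initially $\beta=x$.
  If the next step on either side reduces a possibly empty factor $\gamma$ of $\beta$,
  then $\beta=\beta_1\gamma z$ with $z\in A^*$.
  Since $zy$ and $zy'$ lie in one block, the other side takes the same step.
  Continue until neither side reduces inside $\beta$.
  The symbols of $\beta$ then carry the same subtrees on both sides.

  Undoing a rightmost derivation builds the nodes in postorder.
  So we have built exactly the nodes preceding the first leaf of $y$.
  These include $\nu$ but not its parent.
  Hence $\nu$ is the last symbol of $\beta$ with nonempty yield.
  The same holds for $\nu'$, and $i=i'$.
\end{proof}

\begin{proposition}\label{prop:width}
  For an LR-regular network, $w\le(c+1)|Q|^2$.
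\end{proposition}
\begin{proof}
  Fix $j$ and $Z$, choose a word $z$ with $Z\Rightarrow z$, and put $x=\alpha[0,j]\,z$.
  Let $(i,Y)\in E_j(Z)$ with $i>0$.
  In a tree predicting $Y$ at $i$, the leaf $Y$ is a left child.
  Expand it using $Y\Rightarrow\alpha[i,j]\,Z$ and $Z\Rightarrow z$,
  and expand the other open leaves arbitrarily.
  The result is a skeleton of a word beginning with $x$, with a split $(i,|x|,m)$.
  By Lemma~\ref{lem:lr} there are at most $c$ such $i$.
  Thus $|E_j(Z)|\le(c+1)|Q|$, and $C_j$ is a union of at most $|Q|$ such sets.
\end{proof}

\begin{corollary}
  For an LR-regular network, the running time is $O(n)$.
\end{corollary}
\begin{proof}
  Combine Propositions~\ref{prop:unambiguous} and~\ref{prop:width}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.
The partition appears only in the analysis. The algorithm need not know whether one exists.

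\section{Related work}
\label{sec:related}

\paragraph*{Relational parsing}

The result, the organization into immutable phases,
and the use of disjoint unions for the quadratic bound come from Herman.
Our comparisons refer to his manuscript~\cite{herman};
the conference version~\cite{herman-pldi} announces the same bounds.
Algorithm~\ref{alg:recognize} is essentially his scheme
with all nullable symbols removed and the terms regrouped.
Read $(i,Y)$ as the language of stacks that can lie below an anchor $Y$
at position $i$ of a leftmost derivation in $H$.
Then $C_j$ is the language of configurations just after reading $a_j$,
line~2 takes its derivatives,
and line~3 prepends fixed regular languages to them.
We do not compute his null-closed relations, which serve as intermediate values of his parser,
and we make no claims about memoization or practical speed.

\paragraph*{Right recursion}

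Skipping chains of completions is Leo's idea~\cite{leo}.
His transitive items apply to deterministic chains and coexist with ordinary completion.
Kegler~\cite{marpa} gives a detailed account,
and notes that only the chains used by the final parse need to be expanded.
Like Herman, we skip every chain, so that one rule suffices.
Lemma~\ref{lem:lr} and Proposition~\ref{prop:width} take the place of Leo's Lemma~4.7,
which is cited in~\cite{herman}.
The bound is in substance Leo's,
and comparing two bottom-up parses goes back to Knuth~\cite{knuth}.
Constituents missing their rightmost leaf, as in Proposition~\ref{prop:invariant}(b),
are familiar from the right-corner transform~\cite{johnson}.

\paragraph*{Nullables and left corners}

The skeleton grammar is the classical normal form~\cite{chomsky}.
Precomputing nullable, unit, and left-corner closures is also standard~\cite{ghr,aycock}.
Removing the states that derive only the empty word matters for the linear bound.
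In the usual network of $X\to aX\mid\epsilon$, the return state of the call is such a state.
If it is kept in the graph of~\cite{herman}, each phase adds an edge for it
and also copies the earlier edges, so the outdegree grows with the input.
Some such pruning is thus needed there as well. Here it is part of the definition of $Q$.

\paragraph*{Forests and semirings}

The forest is a restriction of the triple construction of Bar-Hillel, Perles, and Shamir~\cite{bps}.
Treating a shared forest as a grammar follows Billot and Lang~\cite{billot},
and evaluating it in a semiring follows Goodman~\cite{goodman}.
Because we restrict the construction by positions alone,
no record of the passage to normal form is needed, and no run can be counted twice.

\end{document}
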